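\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\A}{\mathcal A}
\newcommand{\symb}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Leb}{\mathscr L^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\polar}[1]{\tfrac{d#1}{d|#1|}}

\title{An entropy proof of $L^1$ compensated compactness\\ on convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
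\maketitle

\begin{abstract}
We give a short proof of the compensated compactness theorem of Arroyo-Rabasa
and Aussedat: bounded sequences of $\A$-free measures cannot concentrate if
their directions approach a thin convex cone that avoids the wave cone. The
proof bounds a truncated entropy of the Poisson extension of the mass. It uses
no Young measures, quasiconvexity or weak-type estimates, and it yields the
De Philippis--Rindler theorem as a by-product. It also needs neither the bound
on the aperture nor the constant rank hypothesis, so the result holds for
operators of every order and for every closed convex cone that contains no
line and meets the wave cone only at the origin.
\end{abstract}

\section{Introduction}

Alberti's rank-one theorem~\cite{Alb} says that the singular part of the
derivative of a $BV$ map is carried by matrices of rank one. The same kind of
restriction is imposed by any linear differential constraint. Let $\V,\W$ be
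finite-dimensional real inner product spaces and consider, on $\R^d$, the
operator
\begin{equation}\label{eq:A}
 \A=\sum_{|\gamma|=k}A_\gamma\partial^\gamma,
 \qquad A_\gamma\in\mathrm{Hom}(\V,\W).
\end{equation}
Its symbol and its wave cone are
\[
 \symb(\xi)\coloneqq\sum_{|\gamma|=k}A_\gamma\xi^\gamma,
 \qquad
 \Lambda_\A\coloneqq\bigcup_{|\xi|=1}\ker\symb(\xi).
\]
Throughout, $\Omega\subset\R^d$ is open, $\M(\Omega;\V)$ is the space of finite
$\V$-valued Radon measures, and $|\mu|^s$ is the part of $|\mu|$ that is
singular with respect to $\Leb$.

\begin{theorem}[De Philippis--Rindler \cite{DR}]\label{thm:DR}
If $\mu\in\M(\Omega;\V)$ and $\A\mu=0$, then $\polar\mu\in\Lambda_\A$ at
$|\mu|^s$-almost every point.
\end{theorem}

The analogous question for sequences is whether mass can concentrate along
directions that stay away from $\Lambda_\A$. Given a cone $\K\subset\V$, one
considers sequences $(\mu_j)_j\subset\M(\Omega;\V)$ such that
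\begin{equation}\label{eq:system}
 \A\mu_j=0,\qquad \sup_j|\mu_j|(\Omega)<\infty,\qquad
 \int_\Omega\dist\big(\polar{\mu_j},\K\big)\,d|\mu_j|\longrightarrow0 .
\end{equation}
Arroyo-Rabasa and Aussedat~\cite[Theorem~C]{AA} excluded concentration when
$\symb(\xi)$ has constant rank on $\R^d\smallsetminus\{0\}$ and $\K$ is
sufficiently thin. Their cones are closed and convex, meet $\Lambda_\A$ only at
the origin, and satisfy
\begin{equation}\label{eq:aperture}
 |P_VX|\ge\cos(\alpha)|X|,\qquad \langle X,Z\rangle\ge\cos(\beta)|X|
 \qquad\text{for all }X\in\K .
\end{equation}
Here $V$ is a subspace with $V\cap\Lambda_\A=\{0\}$, $P_V$ is the orthogonal
projection onto it, $Z\in V$ is a unit vector, and the angles
$\alpha,\beta\in[0,\pi/2)$ obey
\begin{equation}\label{eq:threshold}
 \alpha<\frac{\cos(\beta)}{1+2\varpi}\,d(V,\Lambda_\A)^{\lfloor d/2\rfloor+2},
 \qquad
 d(V,\Lambda_\A)\coloneqq\inf_{X\in V,\,|X|=1}\dist(X,\Lambda_\A),
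\end{equation}
for a certain constant $\varpi=\varpi(\A,d)>0$. The purpose of this note is to
give a short, self-contained proof of their theorem.

\subsection{Setup and main results}

The proof never sees the subspace $V$ or the rank of the symbol, so we state
the result without them.

\begin{thmx}[Compensated compactness on convex cones]\label{thm:main}
Let $\A$ be any operator of the form~\eqref{eq:A}, and let $\K\subset\V$ be a
closed convex cone with
\[
 \K\cap\Lambda_\A=\{0\}\qquad\text{and}\qquad\K\cap(-\K)=\{0\}.
\]
If $(\mu_j)_j$ satisfies~\eqref{eq:system}, then $|\mu_j|^s(\Omega)\to0$, and
the densities $d\mu_j/d\Leb$ are equi-integrable on compact subsets of
$\Omega$. If in addition $\mu_j\stackrel*\rightharpoonup\mu$, then
$\mu=v\Leb$ with $v\in L^1(\Omega;\V)$, and
\[
 \frac{d\mu_j}{d\Leb}\rightharpoonup v
 \quad\text{weakly in }L^1_{\mathrm{loc}}(\Omega;\V).
\]
\end{thmx}

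\begin{remark}[Cones of quantified aperture]
Since $\cos(\beta)>0$, the second inequality in~\eqref{eq:aperture} gives
$\K\cap(-\K)=\{0\}$. Hence Theorem~\ref{thm:main} contains
\cite[Theorem~C]{AA}, with any value of $\varpi$, and shows
that~\eqref{eq:threshold} can be omitted.
\end{remark}

We deduce Theorem~\ref{thm:main} from an inequality for a single measure.

\begin{thmx}[Mass on small sets]\label{thm:mass}
Let $\B\subset\V$ be nonempty, compact and convex, let
$0<\delta<\dist(\B,\Lambda_\A)$, and let $\chi\in C_c^\infty(\Omega;[0,1])$.
There is a constant $C=C(\A,\B,\delta,\chi)$ such that
\begin{equation}\label{eq:mass}
 \int_E\chi\,d|\mu|\le C\Big(e^L\Leb(E)+\frac1L\Big)|\mu|(\Omega)
 +\frac1\delta\int_\Omega\chi\dist\big(\polar\mu,\B\big)\,d|\mu|
\end{equation}
for all $\mu\in\M(\Omega;\V)$ with $\A\mu=0$, all Borel sets $E\subset\Omega$
and all $L>0$.
\end{thmx}

The idea is to extend $\chi\mu$ and $\chi|\mu|$ harmonically to a half-space.
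The quotient of the two extensions is a local average of the polar
$\polar\mu$. Where this average is away from the wave cone, the equation bounds
the gradient of the extended mass by the local variance of the quotient. These
variances telescope over the scales. The resulting bound on the Fisher
information controls the entropy of the mass, once the entropy is truncated so
as to ignore the remaining region.

\subsection{State of the art}

Quantitative forms of Theorem~\ref{thm:DR} in perturbative regimes were
obtained in~\cite{ADHRS} and by Bate and Weigt~\cite{BW}. The proof
in~\cite{AA} combines a weak-$L^1$ Korn inequality with a tracked constant, its
transfer to the torus, a construction of $\A$-quasiconvex integrands, Jensen
inequalities for generalized Young measures, results of
Kristensen--Rai\c t\u a and Kirchheim--Kristensen, and Theorem~\ref{thm:DR}.
None of these is used here. That route also gives a spreading inequality and a
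convexity theorem for concentration measures \cite[Theorems~A and~B]{AA}, which
we neither need nor reprove.

The closest work to ours is that of Gennaioli and
Rindler~\cite[Theorem~1.9]{GR}. They prove Theorem~\ref{thm:main} for
first-order operators of constant rank, as an application of their solution of
the vanishing mass conjecture, and they obtain higher integrability under an
exact constraint. The strategy of smoothing a measure and its mass by a
semigroup, and of estimating the logarithmic gradient of the mass through the
quotient, appears in their work with the heat flow. De Philippis, Gennaioli,
Pigati and Rindler~\cite{DGPR} combined it with entropy and Fisher information,
again at first order. Both papers use that, for $k=1$, the product rule turns
the equation into a pointwise relation between the gradients of the mass and of
the quotient. What we add is a nonlocal substitute for that relation, valid at
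every order (Lemma~\ref{lem:gradient}), and a truncation that deals directly
with the $L^1$ error in~\eqref{eq:system} (Lemma~\ref{lem:entropy}). To our
knowledge, Theorem~\ref{thm:main} is new for $k\ge2$.

The other ingredients are known. Cutting off and dividing by the elliptic
symbol $\symb(\xi)X$ comes from~\cite{DR}. Applying Green's formula to a convex
function of a Poisson integral is classical Littlewood--Paley
theory~\cite[Chapter~IV]{Stein}. Replacing a stopping time by the minimum of
two functions is a familiar device in Burkholder's method~\cite{Bur}. A
martingale analogue of Theorem~\ref{thm:DR} is due to Ayoush, Stolyarov and
Wojciechowski~\cite{ASW}.

\subsection*{Structure of the paper}

Section~\ref{sec:prel} recalls the Poisson extension and states a standard
kernel bound, which is proved in Appendix~\ref{app:kernel}.
Section~\ref{sec:entropy} contains the three estimates that make up the
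argument. Section~\ref{sec:proofs} derives Theorems~\ref{thm:mass}
and~\ref{thm:main}, and recovers Theorem~\ref{thm:DR}.

\section{Preliminaries}\label{sec:prel}

We identify measures on $\T^d=\R^d/\mathbb Z^d$ with periodic measures on
$\R^d$, and convolutions are taken on $\R^d$. The Fourier transform is
normalized with $e^{-2\pi ix\cdot\xi}$. If $\Gamma\in L^1(\R^d)$ and $\nu$ is a
periodic measure, then $\Gamma*\nu$ has Fourier coefficients
$\widehat\Gamma(\xi)\widehat\nu(\xi)$, $\xi\in\mathbb Z^d$, and
$\|\Gamma*\nu\|_{L^1(\T^d)}\le\|\Gamma\|_{L^1(\R^d)}|\nu|(\T^d)$.

\subsection{The Poisson extension}

For $t>0$ let
\[
 p_t(x)\coloneqq c_d\,t\,(t^2+|x|^2)^{-(d+1)/2},
 \qquad\text{so that}\qquad\widehat{p_t}(\xi)=e^{-2\pi t|\xi|},
\]
and write $\nu_t\coloneqq p_t*\nu$ for a periodic measure $\nu$. The symbols
$\nabla$ and $\Delta$ always act in all $d+1$ variables $(x,t)$, and
$\nabla\nu_{2t}$ means the gradient of the extension evaluated at height $2t$.
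We have $\Delta\nu_t=0$, $p_t*\nu_t=\nu_{2t}$,
$\int_{\T^d}\nu_t\,dx=\nu(\T^d)$, and $\nu_t\stackrel*\rightharpoonup\nu$ as
$t\to0$. As $t\to\infty$, $\nu_t$ tends uniformly to $\nu(\T^d)$. For
$\nu\ge0$,
\begin{equation}\label{eq:poisson}
 t|\nabla\nu_t|\le C\nu_t\quad(t>0),\qquad\qquad
 |\nabla\nu_t|\le Ce^{-2\pi t}\nu(\T^d)\quad(t\ge1),
\end{equation}
with $C=C(d)$. The first bound follows from $t|\nabla p_t|\le Cp_t$, and the
second from the Fourier series.

\subsection{Kernels of homogeneous symbols}

\begin{lemma}\label{lem:kernel}
Let $0<s\le1$. Let $a$ be a smooth matrix-valued function on
$\R^d\smallsetminus\{0\}$ that is positively homogeneous of degree $m\le s$,
and let $\|a\|$ be its $C^{d+2}$ norm on $\{1/2\le|\xi|\le2\}$. For each $t>0$
there is a continuous function $\Gamma_t$ on $\R^d$ such that
\[
 |\Gamma_t(x)|\le\frac{C(d,s)\|a\|}{(t+|x|)^{d+s}},\qquad
 \widehat{\Gamma_t}(0)=0,\qquad
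 \widehat{\Gamma_t}(\xi)=a(\xi)e^{-2\pi t|\xi|}\quad\text{for }|\xi|\ge1 .
\]
\end{lemma}

For $s=1$ this gives $t|\Gamma_t|\le C\|a\|\,p_t$. This domination is the
reason for using the Poisson kernel rather than the Gaussian.

\section{The entropy inequality}\label{sec:entropy}

Let $\B,\delta,\chi,\mu$ be as in Theorem~\ref{thm:mass}. In this section we
assume that $|\mu|(\Omega)=1$, that $\chi|\mu|\ne0$, and that $\chi$ is
supported in $(0,1)^d$. Constants $C$ depend only on $\A,\B,\delta,\chi$. We
regard
\[
 w\coloneqq\chi\mu,\qquad\sigma\coloneqq\chi|\mu|,\qquad
 \rho\coloneqq\dist\big(\polar\mu,\B\big)\,\sigma
\]
as measures on $\T^d$. Since $\A\mu=0$, the Leibniz rule gives
\begin{equation}\label{eq:commutator}
 \A w=\sum_{|\gamma|<k}\partial^\gamma\nu^\gamma
 \qquad\text{for measures $\nu^\gamma$ with }|\nu^\gamma|(\T^d)\le C .
\end{equation}
The set $\B_\delta\coloneqq\{X:\dist(X,\B)\le\delta\}$ is compact and disjoint
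from $\Lambda_\A$.

\subsection{A compensated gradient estimate}

\begin{lemma}\label{lem:gradient}
There are functions $R_t\ge0$ with $\int_{\T^d}R_t\,dx\le C\sqrt t$ such that,
for all $X\in\B_\delta$ and $t>0$,
\[
 t|\nabla\sigma_{2t}|\le C\,p_t*|w_t-X\sigma_t|+R_t
 \qquad\text{at every point of }\T^d .
\]
\end{lemma}

\begin{proof}
For $\xi\ne0$ define the linear functional
$b_X(\xi)\coloneqq\langle\symb(\xi)X,\,\cdot\,\rangle/|\symb(\xi)X|^2$ on $\W$,
extended complex-linearly. It is homogeneous of degree $-k$ in $\xi$. By
compactness, its derivatives on $\{1/2\le|\xi|\le2\}$ are bounded uniformly in
$X\in\B_\delta$. Since $b_X(\xi)\symb(\xi)X=1$,
equation~\eqref{eq:commutator} gives, on $\mathbb Z^d\smallsetminus\{0\}$,
\[
 \widehat\sigma=b_X\symb\,(X\widehat\sigma-\widehat w)
 +\sum_{|\gamma|<k}(2\pi i)^{|\gamma|-k}\,\xi^\gamma\,
 b_X\widehat{\nu^\gamma}.
\]
Let $\partial$ be one of $\partial_{x_1},\dots,\partial_{x_d},\partial_t$. It
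acts on Poisson extensions as the multiplier $q(\xi)=2\pi i\xi_j$ or
$q(\xi)=-2\pi|\xi|$. Multiply the last identity by $q(\xi)e^{-4\pi t|\xi|}$.
Apply Lemma~\ref{lem:kernel} with $s=1$ to $q\,b_X\symb$, which has degree $1$,
and with $s=1/2$ to the symbols $(2\pi i)^{|\gamma|-k}q\,\xi^\gamma b_X$, which
have degree at most $0$. We obtain
\[
 \partial\sigma_{2t}=\Gamma_t*(X\sigma_t-w_t)
 +\sum_{|\gamma|<k}\Gamma^\gamma_{2t}*\nu^\gamma ,
\]
because both sides are continuous and have the same Fourier coefficients.
Uniformly in $X\in\B_\delta$, we have $t|\Gamma_t|\le Cp_t$ and
$t|\Gamma_{2t}^\gamma|\le Cr_t$, where $r_t(x)\coloneqq t(t+|x|)^{-d-1/2}$. As
$\|r_t\|_{L^1(\R^d)}=C\sqrt t$, we may take
$R_t\coloneqq C\sum_\gamma r_t*|\nu^\gamma|$.
\end{proof}

\subsection{Fisher information in the elliptic region}

The quotient $w_t(x)/\sigma_t(x)$ is the mean of $\polar\mu$ under the
probability measure $p_t(x-y)\,d\sigma(y)/\sigma_t(x)$. Hence
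$|w_t|\le\sigma_t$. Since $\B$ is convex, Jensen's inequality also gives
$\dist(w_t/\sigma_t,\B)\le\rho_t/\sigma_t$. In particular,
\begin{equation}\label{eq:G}
 \frac{w_t}{\sigma_t}\in\B_\delta\qquad\text{on}\qquad
 G\coloneqq\{(x,t)\in\T^d\times(0,\infty):\rho_t(x)<\delta\sigma_t(x)\}.
\end{equation}

\begin{lemma}\label{lem:fisher}
$\displaystyle\iint_G t\,\frac{|\nabla\sigma_t|^2}{\sigma_t}\,dx\,dt\le C$.
\end{lemma}

\begin{proof}
Put $H_t\coloneqq|w_t|^2/\sigma_t$ and $D_t\coloneqq p_t*H_t-H_{2t}$. Fix
$(x,t)$ and let $X\coloneqq w_{2t}(x)/\sigma_{2t}(x)$. Expanding the square, we
find that at the point $x$
\[
 p_t*\frac{|w_t-X\sigma_t|^2}{\sigma_t}
 =p_t*H_t-2\langle X,w_{2t}\rangle+|X|^2\sigma_{2t}=D_t .
\]
Thus $D_t\ge0$, and the Cauchy--Schwarz inequality gives
$p_t*|w_t-X\sigma_t|\le\sqrt{\sigma_{2t}D_t}$ at $x$.

Suppose that $(x,2t)\in G$, so that $X\in\B_\delta$ by~\eqref{eq:G}. The number
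$u\coloneqq t|\nabla\sigma_{2t}(x)|$ satisfies
$u\le C\sqrt{\sigma_{2t}D_t}+R_t$ by Lemma~\ref{lem:gradient}, and
$u\le C\sigma_{2t}$ by~\eqref{eq:poisson}. Therefore
$u^2\le Cu\sqrt{\sigma_{2t}D_t}+C\sigma_{2t}R_t$, and Young's inequality yields
\begin{equation}\label{eq:pointwise}
 t^2\,\frac{|\nabla\sigma_{2t}(x)|^2}{\sigma_{2t}(x)}
 \le C\big(D_t(x)+R_t(x)\big).
\end{equation}
The function $h(t)\coloneqq\int_{\T^d}H_t\,dx$ takes values in $[0,1]$, because
$H_t\le\sigma_t$. So for $0<\eps<1$,
\[
 \int_\eps^1\!\int_{\T^d}D_t\,dx\,\frac{dt}t
 =\int_\eps^1\big(h(t)-h(2t)\big)\frac{dt}t
 =\int_\eps^{2\eps}h\,\frac{dt}t-\int_1^2h\,\frac{dt}t\le\log2 .
\]
Also $\int_0^1\int_{\T^d}R_t\,dx\,dt/t\le C$.
Integrating~\eqref{eq:pointwise} against $dx\,dt/t$ therefore bounds the
integral over $G\cap\{t\le2\}$. For $t\ge2$ the integrand is at most
$Ce^{-2\pi t}$, by~\eqref{eq:poisson}.
\end{proof}

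\subsection{The truncated entropy}

\begin{lemma}\label{lem:entropy}
For all $L>0$ and $\tau>0$,
\[
 \int_{\T^d}(\sigma_\tau-e^L)_+\,dx\le\frac CL+\frac{\rho(\T^d)}\delta .
\]
\end{lemma}

\begin{proof}
On $\T^d\times(0,\infty)$ consider the functions
\[
 \Psi\coloneqq1+\sigma_t\log\sigma_t,\qquad
 \ell\coloneqq L\Big(\sigma_t-\frac{\rho_t}\delta\Big).
\]
They satisfy $\Psi>0$, $\Delta\Psi=|\nabla\sigma_t|^2/\sigma_t$,
$\Delta\ell=0$ and $\{\ell>0\}=G$. We take a smoothed minimum of the two. Fix a
smooth concave $\theta:\R\to\R$ with $\theta=0$ on $[0,\infty)$ and $\theta'=1$
on $(-\infty,-1]$. Then $0\le\theta'\le1$ and
$\min\{z,0\}\le\theta(z)\le z+1$, so that
\[
 F\coloneqq\ell+\theta(\Psi-\ell)\qquad\text{satisfies}\qquad
 \min\{\Psi,\ell\}\le F\le\Psi+1 .
\]
Outside $G$ we have $\Psi-\ell>0$, and so $\theta'(\Psi-\ell)=0$. Consequently
\[
 \Delta F=\theta'(\Psi-\ell)\,\Delta\Psi
 +\theta''(\Psi-\ell)\,|\nabla(\Psi-\ell)|^2
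 \le\mathbf 1_G\,\frac{|\nabla\sigma_t|^2}{\sigma_t}.
\]
Let $f(t)\coloneqq\int_{\T^d}F(x,t)\,dx$. By periodicity,
$f''=\int_{\T^d}\Delta F\,dx$. For $T>\tau$, Taylor's formula and
Lemma~\ref{lem:fisher} give
\[
 f(\tau)=f(T)-(T-\tau)f'(T)+\int_\tau^T(t-\tau)f''(t)\,dt
 \le f(T)+T|f'(T)|+C .
\]
Let $T\to\infty$. Since $\sigma_T\to\sigma(\T^d)\in(0,1]$ uniformly, we have
$\limsup f(T)\le2$, and $Tf'(T)\to0$ by~\eqref{eq:poisson} applied to $\sigma$
and $\rho$. Hence $f(\tau)\le C$, with $C$ independent of $L$ and $\tau$.
Finally, $\Psi>0$ everywhere and $\Psi\ge L\sigma_t$ where $\sigma_t\ge e^L$,
so
\[
 F\ge\min\{\Psi,L\sigma_t\}-\frac L\delta\rho_t
 \ge L(\sigma_t-e^L)_+-\frac L\delta\rho_t .
\]
Integrate this at $t=\tau$ and divide by $L$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
We may assume that $\chi|\mu|\ne0$ and, by homogeneity, that
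$|\mu|(\Omega)=1$. Pushing $\mu$ forward by a translation and a dilation
preserves the equation, the masses and the polar, while $\Leb(E)$ changes by a
fixed factor. We may thus also assume that $\chi$ is supported in $(0,1)^d$,
which is the setting of Section~\ref{sec:entropy}. For every open
$U\subset\T^d$, Lemma~\ref{lem:entropy} gives
\[
 \sigma(U)\le\liminf_{\tau\to0}\int_U\sigma_\tau\,dx
 \le e^L\Leb(U)+\frac CL+\frac{\rho(\T^d)}\delta .
\]
By outer regularity of $\Leb$ the same bound holds for Borel sets, and this
is~\eqref{eq:mass}.
\end{proof}

Taking for $E$ a Lebesgue-null set that carries $|\mu|^s$ and letting
$L\to\infty$ in~\eqref{eq:mass}, we obtain
\begin{equation}\label{eq:singular}
 \int_\Omega\chi\,d|\mu|^s
 \le\frac1\delta\int_\Omega\chi\dist\big(\polar\mu,\B\big)\,d|\mu|
 \qquad\text{for all }\chi\in C_c^\infty(\Omega;[0,1]).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
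If $\K=\{0\}$, then $|\mu_j|(\Omega)\to0$ and all the claims follow. Otherwise,
let $\B$ be the convex hull of the unit vectors of $\K$. It is a compact subset
of $\K$, and $0\notin\B$ because $\K\cap(-\K)=\{0\}$. Thus $\B$ is disjoint
from the closed set $\Lambda_\A$, and we fix $0<\delta<\dist(\B,\Lambda_\A)$.
If $|X|=1$ and $Y\in\K\smallsetminus\{0\}$, then $|X-Y/|Y||\le2|X-Y|$. Hence
$\dist(X,\B)\le2\dist(X,\K)$ for unit vectors $X$, and
\[
 \eps_j\coloneqq\frac1\delta\int_\Omega
 \dist\big(\polar{\mu_j},\B\big)\,d|\mu_j|\longrightarrow0 .
\]

\emph{Step 1: the singular parts.} Letting $\chi\uparrow1$
in~\eqref{eq:singular} gives $|\mu_j|^s(\Omega)\le\eps_j\to0$.

\emph{Step 2: equi-integrability.} Write $v_j\coloneqq d\mu_j/d\Leb$. Let
$U\Subset\Omega$ be open and choose $\chi$ equal to $1$ on $U$. By
Theorem~\ref{thm:mass} and the uniform mass bound,
\[
 \int_E|v_j|\,dx\le Ce^L\Leb(E)+\frac CL+\eps_j
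 \qquad\text{for all Borel }E\subset U\text{ and all }L>0,
\]
with $C$ independent of $j$. Given $\eta>0$, choose $L$ and $J$ so that
$C/L+\eps_j<\eta$ for $j\ge J$. If $\Leb(E)$ is small enough, then
$\int_E|v_j|\,dx<2\eta$ for all $j\ge J$, and also for the finitely many $j<J$.

\emph{Step 3: the limit.} Assume that $\mu_j\stackrel*\rightharpoonup\mu$. By
the Dunford--Pettis theorem~\cite[Theorem~1.38]{AFP}, a bounded equi-integrable
sequence in $L^1(U;\V)$ has a weakly convergent subsequence. By Step~1, every
weak limit point $v$ of $(v_j)_j$ satisfies $\mu=v\Leb$ on $U$. The limit point
is therefore unique and the whole sequence converges. Since $U$ was arbitrary,
$\mu=v\Leb$ on $\Omega$, and $\int_\Omega|v|\,dx=|\mu|(\Omega)<\infty$.
\end{proof}

\begin{remark}[The De Philippis--Rindler theorem]
As $\chi$ is arbitrary, \eqref{eq:singular} is an inequality between measures.
It shows that $\dist(\polar\mu,\B)\ge\delta$ at $|\mu|^s$-almost every point.
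Apply this with $\B=\{X\}$ and $\delta=\frac12\dist(X,\Lambda_\A)$, for $X$ in
a countable dense subset of $\V\smallsetminus\Lambda_\A$. The corresponding
open balls cover $\V\smallsetminus\Lambda_\A$, and Theorem~\ref{thm:DR}
follows.
\end{remark}

\appendix
\section{Bounds on the kernels}\label{app:kernel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
This is the usual dyadic decomposition. Fix a smooth $\phi$, supported in
$\{1/2\le|\xi|\le2\}$, with $\sum_{n\ge0}\phi(2^{-n}\xi)=1$ for $|\xi|\ge1$.
For $r>0$ let $g_r$ be the inverse Fourier transform of
$\phi(\xi)a(\xi)e^{-2\pi r|\xi|}$. The derivatives of this symbol up to order
$d+2$ are bounded by $C\|a\|(1+r)^{d+2}e^{-\pi r}$, so integration by parts
gives
\[
 |g_r(x)|\le C\|a\|(1+r)^{-d-2}(1+|x|)^{-d-2}\le C\|a\|(1+r+|x|)^{-d-2}.
\]
Set $\Gamma_t(x)\coloneqq\sum_{n\ge0}2^{n(d+m)}g_{2^nt}(2^nx)$. Since $m\le s$,
\[
 |\Gamma_t(x)|\le C\|a\|\sum_{n\ge0}
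 \frac{2^{n(d+s)}}{\big(1+2^n(t+|x|)\big)^{d+2}}
 \le\frac{C\|a\|}{(t+|x|)^{d+s}},
\]
where the last sum is split at $2^n=(t+|x|)^{-1}$ into two geometric series.
The series defining $\Gamma_t$ converges uniformly and in $L^1(\R^d)$. By
homogeneity, its $n$-th term has Fourier transform
$\phi(2^{-n}\xi)a(\xi)e^{-2\pi t|\xi|}$, which gives the stated values of
$\widehat{\Gamma_t}$.
\end{proof}

\end{document}
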